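# The system D5/D9 with ten-dimensional gauge fields and moving D5 branes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct the action of the massless open strings stretched between D5 and D9 branes when the D9 gauge multiplet is ten-dimensional and is evaluated at the dynamical position of the D5 branes. The action is given in closed form, to all orders in the centre-of-mass coordinates of the D5 branes and in their fermionic partners. We prove that it has ten-dimensional gauge and Poincaré invariance, sixteen supersymmetries and κ-symmetry whenever the D9 fields and the centre of mass obey their own field equations. If these equations are not imposed, the invariance holds to first order in the back-reaction. For flat static branes we recover the couplings of Di Vecchia, Marotta, Pesando and Pezzella. Finally, we obtain the Kaluza-Klein mass operator for D5 branes wrapped on any minimal surface in any Yang-Mills background.

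## 1 Introduction

Many properties of magnetized D branes can be derived without string amplitudes, by expanding a higher-dimensional field theory around a background [2]. For a system of D5 and D9 branes this requires a theory in which six-dimensional and ten-dimensional fields interact. Its central ingredient is the hypermultiplet $(w,\mu)$ of the strings 59.

In Ref. [1] the Lagrangian of this hypermultiplet was shown to have eight supersymmetries when the D9 fields are reduced to six dimensions. Disk amplitudes then indicated how the ten-dimensional fields should enter: they are evaluated at a fixed transverse point $y_0$, and there is a coupling $\bar w\sigma^{mn}F_{mn}w$. The supersymmetry of this uplifted theory was left open.

At fixed $y_0$ the problem can be treated by writing the bulk theory in terms of lower-dimensional multiplets [3, 4]. The D5/D9 system was studied in this way, in four-dimensional superspace, in Ref. [5]. However, $y_0$ is the expectation value of a field of the strings 55. The hypermultiplet should therefore couple to the pull-back of the D9 gauge field [6], and the theory should keep all sixteen supersymmetries of the D9 branes, eight of them being spontaneously broken.

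The closest earlier work is by Bandos [7]. For the $SO(32)$ heterotic five-brane he proposed to describe the additional hypermultiplets and gauge multiplet by constraints on the world-volume superspace of the Green-Schwarz five-brane. He had used a centre-of-mass superspace for a stack of branes in Ref. [8]. We adopt these ideas, together with the standard geometry of superembeddings [9, 10]. The proposal of Ref. [7] concerns equations of motion, and in it the additional fields do not act back on the embedding.

In this paper we construct an action. The following results are, to our knowledge, new:

- the action (3.6) for the strings 59, exact in the embedding and in the ten-dimensional D9 fields, with the proof of its invariance;
- its completion by the interacting $U(N_5)$ multiplets of the strings 55, and its first-order back-reaction on the D9 fields and on the embedding;
- the resulting mass operator (6.1) on curved D5 branes, which holds without any unbroken supersymmetry.

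Matter couplings in six-dimensional off-shell supergravity go back to Ref. [11]. We quote from there the kinetic term of the D5 gauge multiplet, while the hypermultiplet action is derived here directly. We do not treat the second order in the back-reaction.

Sect. 2 describes the D9 fields as seen from a moving D5 brane. The Lagrangians are written in Sect. 3 and their invariance is proved in Sect. 4. Sect. 5 contains three independent checks and Sect. 6 the Kaluza-Klein reduction. Notations and the longer calculations are collected in four Appendices.

## 2 The D9 fields on a moving D5 brane

### 2.1 The embedding

We start from two known results. First, the solutions of ten-dimensional super Yang-Mills correspond, up to gauge transformations, to the connections on flat superspace with vanishing spinor-spinor curvature [13]. They obey

$$F_{AB}=0,\qquad F_{AM}=(\Gamma_MW)_A,\qquad \nabla_AW^B=\tfrac12(\Gamma^{MN})_A{}^BF_{MN},\tag{2.1}$$

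where $W^A$ is the gaugino superfield.

Second, a solution $x^M(\xi),\theta^A(\xi)$ of the Green-Schwarz five-brane equations extends to a submanifold of superspace with six even and eight odd dimensions [9]. In a suitable position-dependent Lorentz frame its tangent space is spanned by

$$E_{\alpha i}=Q_{\alpha i},\qquad E_a=P_a+\Lambda_{a\alpha}^{i'}Q^\alpha_{i'} .\tag{2.2}$$

Here $(P_a,P_m)$ and $(Q_{\alpha i},Q^\alpha_{i'})$ are the frame components of the flat derivatives $\partial_M$ and $D_A$. The index $a$ is tangent, $m$ is normal, and $i,i'$ are doublets of the normal group $SU(2)\times SU(2)'$. The ordinary world-volume is a six-dimensional slice of this submanifold. A κ-transformation displaces the slice by $\kappa^{\alpha i}(\xi)E_{\alpha i}$.

We use this embedding for the centre of mass of the D5 branes. Its supercovariant extrinsic curvature $K_{abm}$ is symmetric in $a,b$, and its field equations are

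$$\gamma^a\Lambda_a=0,\qquad K^a{}_{am}=0 .\tag{2.3}$$

We will need the following combinations:

$$T_{abc}=-2\Lambda_a^{i'}\gamma_c\Lambda_{bi'},\qquad t_a=-\tfrac12T_{abc}\gamma^{bc},\qquad \hat T=T_{abc}\gamma^{abc},\tag{2.4}$$

$$\chi_a^i=K_{ab}{}^{ii'}\Lambda^b_{i'},\qquad \zeta^i=\gamma^a\chi^i_a,\qquad \rho^i_{ab}=\tfrac12K_{ac}{}^{ii'}\gamma^c\Lambda_{bi'}-(a\leftrightarrow b).\tag{2.5}$$

### 2.2 The gauge multiplets

Let $\nabla$ contain the Lorentz and $SU(2)$ connections of the frame, and any gauge connection with $F(E_{\alpha i},E_{\beta j})=0$. In App. B we derive

$$\begin{aligned}
\{\nabla_{\alpha i},\nabla_{\beta j}\}&=2\epsilon_{ij}\gamma^a_{\alpha\beta}\nabla_a+R_{\alpha i,\beta j},\\
[\nabla_{\alpha i},\nabla_b]&=(t_b)_\alpha{}^\beta\nabla_{\beta i}+R_{\alpha i,b}+(\gamma_bW_i)_\alpha,\\
[\nabla_a,\nabla_b]&=T_{ab}{}^c\nabla_c+\rho_{ab}^{\alpha i}\nabla_{\alpha i}+R_{ab}+F_{ab},
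\end{aligned}\tag{2.6}$$

where the $R$'s are the curvatures of the frame. The gauge Bianchi identities with two or three spinor indices have their flat form. Hence

$$\nabla_{\alpha i}W^{\beta j}=\delta_\alpha^\beta\,Y_i{}^j+\tfrac12\delta_i^j(\gamma^{ab})_\alpha{}^\beta F_{ab},\qquad Y_i{}^i=0 .\tag{2.7}$$

The $U(N_5)$ multiplet is an off-shell connection of this type, with auxiliary field $Y^{(5)}$. By Eqs. (2.1) and (2.2), the pull-back of the D9 connection is another one. Its gaugino is the unprimed frame component of $W^A$, and its auxiliary field is exactly

$$Y^{(9)}=\tfrac12\sigma^{mn}F_{mn},\tag{2.8}$$

where $F_{mn}=F(P_m,P_n)$ is evaluated at $(x(\xi),\theta(\xi))$. Below, $W$ and $Y$ denote the sum of the D5 and D9 contributions acting in the bifundamental representation.

### 2.3 Component fields

On the slice, with coordinates $\xi^r$, we write

$$\partial_r=e_r{}^a\left(E_a+\psi_a^{\alpha i}E_{\alpha i}\right),\qquad e=\det e_r{}^a .\tag{2.9}$$

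Thus $e_r{}^a$ is the vielbein induced by the supersymmetric line element. The spinors $\psi_a$ and $\Lambda_a$ are the unprimed and primed frame components of $e_a{}^r\partial_r\theta$. The ordinary covariant derivative on the slice and the extrinsic curvature are

$$D_a=\nabla_a+\psi_a^{\alpha i}\nabla_{\alpha i},\qquad K_{abm}=e_a{}^rP_m\cdot\partial_rP_b-2\psi_a^{\alpha i}\Lambda^{i'}_{b\alpha}\sigma_{mii'} .\tag{2.10}$$

All the geometric quantities are therefore explicit functions of $x(\xi)$ and $\theta(\xi)$.

## 3 Lagrangians for the open strings 59 and 55

### 3.1 The strings 59

The scalars $w_i$ form a doublet of the normal $SU(2)$, as the vertex operators of Ref. [1] require. We set

$$\nabla_{\alpha i}w_j=\epsilon_{ij}\mu_\alpha,\qquad \nabla_{\alpha i}\mu_\beta=-2\gamma^a_{\alpha\beta}\nabla_aw_i+\tfrac12\hat T_{\alpha\beta}w_i .\tag{3.1}$$

The first equation is the usual hypermultiplet constraint. The second makes the first line of Eq. (2.6) hold on $w$, as follows from Eq. (B.5). The second line of Eq. (2.6) then gives

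$$\nabla_{\alpha i}\nabla_bw_j=\epsilon_{ij}(\nabla_b\mu+t_b\mu)_\alpha+R_{\alpha i,b}w_j+(\gamma_bW_i)_\alpha w_j .\tag{3.2}$$

From now on $w$ and $\mu$ are unconstrained fields on the slice. Eqs. (3.1) and (3.2) define the symbol $\nabla_{\alpha i}$ on them, and the supercovariant derivatives are

$$\nabla_af=D_af-\psi_a^{\alpha i}\nabla_{\alpha i}f,\qquad f=w,\ \mu,\ \nabla_bw .\tag{3.3}$$

The field equations will be $\mathcal F=\mathcal B=0$, where

$$\mathcal F=\gamma^a\nabla_a\mu-\tfrac14\hat T\mu+(2W^i-\zeta^i)w_i,\tag{3.4}$$

$$\begin{aligned}
\mathcal B_i&=\nabla^a\nabla_aw_i+Uw_i+Y_i{}^jw_j-W_i^\alpha\mu_\alpha,\\
U&=\tfrac14K_{abm}K^{abm}-\tfrac14T_{abc}T^{bca}+\tfrac38T_{[abc]}T^{abc}.
\end{aligned}\tag{3.5}$$

Let $(v,\nu)$ be a second multiplet, in the dual gauge representation. The action is

$$\boxed{\;S_{59}=\int d^6\xi\;e\,I[\bar w,w],\qquad I[v,w]=v^i\mathcal B_i-\tfrac12\nu_\alpha\mathcal F^\alpha+v_i\,\psi_a^i\gamma^a\mathcal F\;}\tag{3.6}$$

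where $(v,\nu)=(\bar w,\bar\mu)$ is the conjugate multiplet, with $\bar w^i=(w_i)^\dagger$. The κ-transformations are

$$\delta w_i=-\kappa_i\mu,\qquad \delta\mu=\left(2\gamma^a\nabla_aw_i+\tfrac12\hat Tw_i\right)\kappa^i .\tag{3.7}$$

Our main result is the following.

*Let the D9 fields solve the ten-dimensional super Yang-Mills equations and let $(x,\theta)$ solve the Green-Schwarz equations. Let $w$, $\mu$ and the D5 gauge multiplet be arbitrary. Then $S_{59}$ is real. It is exactly invariant under reparametrizations, both gauge groups, the ten-dimensional Poincaré group, sixteen supersymmetries and κ-transformations.*

The content of the action is easiest to read at $\theta=0$. The Gauss equation gives $K_{abm}K^{abm}=-R$, where $R$ is the scalar curvature of the induced metric, and so

$$e^{-1}\mathcal L_{59}=-D^a\bar w^iD_aw_i-\tfrac14R\,\bar w^iw_i+\bar w^iY_i{}^jw_j-\tfrac12\bar\mu\gamma^aD_a\mu-\bar w^iW_i\mu-\bar\mu W^iw_i .\tag{3.8}$$

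For a flat brane at $y_0$ these are the couplings bilinear in the twisted fields found in Ref. [1], with a different normalization of the fields.

For a brane at $y_0+Z(x)$ the D9 fields are evaluated at that point, and further couplings appear. The derivative $D_a$ contains $A_a+\partial_aZ^mA_m$ and the normal connection. The field strength in Eq. (2.8) becomes $F_{mn}-2\partial^aZ_{[m}F_{|a|n]}+\dots$, and the curvature term begins with $\frac14(\partial_a\partial_bZ^m)^2\,\bar ww$.

### 3.2 The strings 55

The relative positions of the D5 branes are scalars $\Phi_{ii'}$ in the adjoint of $SU(N_5)$. They form a hypermultiplet charged under $SU(2)'$. In App. B we show that the $SU(2)'$ connection becomes a gauge multiplet of the type (2.6) after the shift

$$\nabla_a\to\nabla_a+b_a,\qquad (b_a)_{i'}{}^{j'}=\Lambda_{ci'}\gamma_a\Lambda^{cj'} .\tag{3.9}$$

The action $S_\Phi$ is then one half of Eq. (3.6), taken in this pseudoreal representation with the reality condition on $\Phi$.

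The kinetic term of the $U(N_5)$ multiplet requires a two-form $B$. Flat ten-dimensional superspace provides one, through its closed invariant three-form $H=dB$ with $H_{ABM}=2(\Gamma_M)_{AB}$. By Eq. (2.2), the only non-zero components of its pull-back are $H_{\alpha i,\beta j,c}=2\epsilon_{ij}\gamma_{c\alpha\beta}$ and $H_{abc}=3T_{[abc]}$.

Let $D^0$ be the connection from which the torsion $T_{abc}$ has been removed. On spinors $D_a=D^0_a+\frac18(2T_{abc}-T_{bca})\gamma^{bc}$, so that $D_a+t_a=D^0_a-\frac18H_{abc}\gamma^{bc}$. Eq. (2.6) then gives

$$\delta e_r{}^a=2\kappa^i\gamma^a\psi_{ri},\qquad \delta\psi_r=\left(D^0_r-\tfrac18e_r{}^aH_{abc}\gamma^{bc}\right)\kappa,\qquad \delta B_{rs}=2e_{a[r}\delta e_{s]}{}^a .\tag{3.10}$$

The variation of the $SU(2)$ connection is fixed by closure on $\psi_r$. These are the rules of the dilaton Weyl multiplet in the gauge of unit dilaton, given in Sect. 3 of Ref. [12] with the opposite sign for $B$.

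Ref. [11] constructs a locally supersymmetric action $S_V$ for any off-shell Yang-Mills multiplet in any such background. It consists of the covariantized $F^2$, $W\gamma^aD_aW$ and $Y^2$ terms, the coupling $B\wedge{\rm Tr}\,F\wedge F$, and their fermionic completion. We insert the induced fields in it. Rigid supersymmetry changes $B$ by an exact form and therefore leaves $S_V$ invariant.

In conclusion, the total action is

$$S=S_0+S_1,\qquad S_0=\frac1{g_9^2}S_{\rm SYM}+N_5\tau_5S_{\rm GS},\qquad S_1=\frac1{g_5^2}S_V+S_\Phi+S_{59},\tag{3.11}$$

where $\tau_5$ is the D5 tension. Eliminating $Y^{(5)}$ produces the usual quartic potential for $w$ and $\Phi$.

## 4 Supersymmetry invariance of the action

The action (3.6) is built from invariant one-forms of flat superspace and from the pull-back of the D9 superconnection. All the stated symmetries except κ-symmetry are therefore manifest.

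The remaining properties rest on an identity proved in App. D. For arbitrary off-shell multiplets,

$$e\left(I[v,w]+I[w,v]\right)=\partial_r\left(e\,e_a{}^rj^a\right),\tag{4.1}$$

with $j^a$ given in Eq. (D.2). Conjugation squares to $-1$ on a doublet, so it maps $I[\bar w,w]$ into $-I[w,\bar w]$. Eq. (4.1) then shows that $S_{59}$ is real.

### 4.1 Variation of the field equations

We first show that $\delta\mathcal F$ and $\delta\mathcal B$ belong to the space $\mathcal I$ of linear combinations of $\mathcal F$, $\mathcal B$ and their derivatives.

On the embedding and on the gauge multiplets, two κ-transformations close according to the first line of Eq. (2.6). Their commutator is the sum of a covariant translation, a κ-transformation proportional to $\psi_a$ and a rotation. Let $\mathcal C_{12}$ be $[\delta_1,\delta_2]$ minus this sum. It vanishes on those fields, it commutes with $D_a$, and by Eq. (3.1) it vanishes on $w$.

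The Jacobi identity and the Bianchi identities of (2.6) imply that $[\delta_3,\mathcal C_{12}]+\text{cyclic}$ is a sum of operators $\mathcal C$ with one parameter proportional to $\psi_a$. Applied to $w_l$, this gives

$$\epsilon_{kl}\,\mathcal C_{\alpha i,\beta j}\mu_\gamma+\epsilon_{il}\,\mathcal C_{\beta j,\gamma k}\mu_\alpha+\epsilon_{jl}\,\mathcal C_{\gamma k,\alpha i}\mu_\beta=0 .\tag{4.2}$$

The choice $i=j=l\neq k$, made in any $SU(2)$ basis, removes the part symmetric in $i,j$. The choice $i=l\ne j=k$ shows that the remaining part is cyclic, hence totally antisymmetric, in $\alpha,\beta,\gamma$. This last component is computed in App. C:

$$\mathcal C_{\alpha i,\beta j}\mu_\gamma\propto\epsilon_{ij}\epsilon_{\alpha\beta\gamma\delta}\mathcal F^\delta .\tag{4.3}$$

Next we apply the same identity to $\mu$. Since $\delta\mu$ contains no derivative of $\mu$, the term $\mathcal C\delta\mu$ is proportional to $\mathcal F$. Write $\delta\mathcal F^\beta=\kappa^{\alpha i}f_{\alpha i}^\beta$; derivatives of $\kappa$ cancel because of Eq. (3.3). Modulo $\mathcal F$ we obtain

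$$\epsilon_{\beta\gamma\delta\lambda}f^\lambda_{\alpha i}+\epsilon_{\alpha\gamma\delta\lambda}f^\lambda_{\beta i}=0 .$$

For $\alpha=\beta$ this makes $f$ diagonal, and for $\alpha\neq\beta$ it makes the diagonal entries equal. In App. C we find that the trace is $8\mathcal B_i$. Hence

$$\delta\mathcal F^\alpha=2\kappa^{\alpha i}\mathcal B_i\quad\text{modulo }\mathcal F .\tag{4.4}$$

Finally, Eqs. (4.3) and (4.4) imply that $[\delta_1,\delta_2]\mathcal F$ belongs to $\mathcal I$. So does, therefore, $\kappa_2^{\alpha i}\delta_1\mathcal B_i-\kappa_1^{\alpha i}\delta_2\mathcal B_i$. Take $\kappa_1^{\alpha i}=0$ for one value of $\alpha$ and leave $\kappa_2$ arbitrary. This gives $\delta_1\mathcal B_i\in\mathcal I$, and by linearity the same holds for every $\kappa_1$.

### 4.2 Variation of the action

Let $S[v,w]=\int e\,I[v,w]$, where $v$ and $w$ stand for whole multiplets. Take $\kappa$ and $w$ with compact support. By Sect. 4.1 and integration by parts,

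$$\delta S[v,w]=S[z,w],\tag{4.5}$$

for some pair $z$ of a scalar and a spinor, local and linear in both $\kappa$ and $v$. We show that $z=0$.

By Eq. (4.1), $\delta S[v,w]=-\delta S[w,v]$. By Sect. 4.1 this vanishes when $v$ solves its field equations. For such a $v$ we have $S[w,z]=-S[z,w]=0$ for every $w$, so $z$ also solves the field equations. These form a hyperbolic system, order by order in the anticommuting background fields. Since $z$ has compact support, it vanishes whenever $v$ is a solution.

Now assign dimension $0$ to the scalar $v$, $\frac12$ to $\nu$, $1$ to a derivative and $-\frac12$ to $\kappa$. All our formulas are homogeneous, and all their coefficients have non-negative dimension. The two components of $z$ have dimensions $0$ and $\frac12$. They can therefore involve only $v$, $\partial v$ and $\nu$. The field equations do not restrict the values of these quantities at a point, so $z$ vanishes identically.

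In conclusion, $S_{59}$ is invariant under (3.7). The same proof applies to $S_\Phi$.

### 4.3 Back-reaction

Let $\varphi$ denote the D9 fields and the embedding, now unconstrained. We define $S_1$ by the same formulas, with the D9 superfields given by their $\theta$-expansion. The only identities used above that can now fail are consequences of $\delta S_0/\delta\varphi=0$. Under κ-symmetry or rigid supersymmetry we therefore have

$$\delta S_1=\int\frac{\delta S_0}{\delta\varphi}\,\Delta\varphi .\tag{4.6}$$

Here $\Delta\varphi$ is local and supported on the D5 branes. It is of order $g_9^2$ for the D9 fields and of order $1/\tau_5$ for the embedding. Replacing $\delta\varphi$ by $\delta\varphi-\Delta\varphi$ cancels (4.6). Thus $S$ is invariant to first order in $S_1$, that is, up to terms of order $g_9^2$ or $1/\tau_5$.

If the brane is held flat at $y_0$, the remainder of order $g_9^2$ can be removed by the method of Refs. [3, 4]. One regards the D9 theory as a six-dimensional gauge theory with fields labelled by $y$, and keeps its auxiliary field $Y(x,y)$. The transformations of the gauge multiplet contain no $y$-derivatives. Its value at $y_0$ is thus an off-shell multiplet as in Sect. 2.2, and the invariance under eight supersymmetries is exact. Eliminating $Y$ gives Eq. (2.8) and a quartic term proportional to $g_9^2\delta^4(0)$.

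## 5 Checks of the Lagrangian

The first check uses the relative positions. At $\theta=0$ the multiplet (3.9) has $Y_{ij,i'j'}=\frac12K_{ab,i(i'}K^{ab}{}_{|j|j')}$, as shown in App. B. This is the traceless part of the matrix $K_{abm}K^{ab}{}_n$, while $U$ is its trace part. In the absence of gauge fields, $\mathcal B=0$ becomes

$$D^aD_a\Phi_m+K_{abm}K^{abn}\Phi_n=0 .\tag{5.1}$$

This is the Jacobi equation for deformations of a minimal submanifold [14], as it must be.

The second check tests the terms quartic in the fermions. Let $R^0$ be the supercovariant scalar curvature of $D^0$. The Gauss equation reads $K_{abm}K^{abm}=-R^0+\frac14(2T_{abc}T^{bca}-T_{abc}T^{abc})$. Since $H_{abc}H^{abc}=3(T_{abc}T^{abc}+2T_{abc}T^{bca})$, Eq. (3.5) gives

$$U=-\tfrac14\left(R^0-\tfrac1{12}H_{abc}H^{abc}\right).\tag{5.2}$$

Only the totally antisymmetric part of $T_{abc}$ survives, and it appears in the same combination as in Eq. (3.5) of Ref. [12].

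The third check concerns supersymmetric bosonic backgrounds. Suppose that a constant ten-dimensional spinor has only unprimed components $\varepsilon^{\alpha i}$ along the brane, and that it leaves the gaugino invariant. Then $D_a\varepsilon^i=0$ and, by Eq. (2.7), $\frac12\gamma^{ab}F_{ab}\,\varepsilon^j=\varepsilon^iY_i{}^j$. The Lichnerowicz formula gives

$$(\gamma^aD_a)^2(\varepsilon^iw_i)=\varepsilon^i\,\mathcal B_i .\tag{5.3}$$

The scalar operator is thus the square of the Dirac operator. This would fail for any other coefficient of $R$ in Eq. (3.8).

## 6 The Kaluza-Klein reduction

Let the D5 branes fill $R^{3,1}$ and wrap a compact minimal surface $\Sigma\subset T^6$. Let the D9 gauge field be any solution of the Yang-Mills equations on $T^6$, and the D5 gauge field any solution on $\Sigma$, with $Y^{(5)}=0$. Eq. (3.8) gives the mass operators

$$M_B^2=-D_\Sigma^2+\tfrac14R_\Sigma-\tfrac12\sigma^{mn}F_{mn},\qquad M_F^2=-(\gamma^aD_a)_\Sigma^2 .\tag{6.1}$$

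Consider first a flat torus $\Sigma$ of any orientation and a constant abelian flux $F_{MN}=if_{MN}$. Let $f\neq0$ be the total magnetic field along $\Sigma$ seen by $w$. With $n=0,1,\dots$, the scalar masses are

$$M_B^2=(2n+1)|f|\pm\sqrt{(f_{67}+f_{89})^2+(f_{68}-f_{79})^2+(f_{69}+f_{78})^2},\tag{6.2}$$

and the fermions have $M_F^2=2n|f|$ and $2(n+1)|f|$. For factorized fluxes this is the spectrum that was matched with string theory in Ref. [1].

Next let $\Sigma$ be a holomorphic curve of any genus. Take the D9 field strength to be a primitive $(1,1)$-form and the D5 connection to be flat. Eq. (5.3) applies and identifies $M_B^2$ with $M_F^2$. The massless chiral multiplets are counted by $H^0$ and $H^1$ of $\mathcal K^{1/2}\otimes\mathcal E$, where $\mathcal K$ is the canonical bundle of $\Sigma$ and $\mathcal E$ is the bifundamental bundle. This agrees with the world-sheet result of Ref. [15].

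Finally, let $\Sigma$ be an oriented minimal surface of genus $g>1$ inside a $T^3\subset T^6$, without fluxes. Its normal connection is flat, and we choose the Wilson lines so that $w$ has trivial holonomy. A constant trial function and the Gauss-Bonnet theorem give

$$M^2_{B,\min}\le-\frac{2\pi(g-1)}{{\rm Area}(\Sigma)} .\tag{6.3}$$

The strings 59 then contain a tachyon produced by the curvature of the D5 branes alone.

## 7 Conclusions and outlook

We have constructed an action for the strings 59 in which the D9 fields are ten-dimensional and the D5 branes move. It has the full ten-dimensional super-Poincaré symmetry. It extends the couplings and the spectrum of Ref. [1] from flat static branes to arbitrary solutions of the five-brane equations.

Three problems remain open. For moving branes we have not constructed the second order in the back-reaction, where the singular self-field of the D5 branes enters. We have treated the centre of mass exactly, but not the higher-dimension couplings that come from expanding the D9 fields in the relative positions $\Phi$. Finally, the new couplings have been derived from supersymmetry, and we have not compared them with disk amplitudes.

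## A Notations

The metric is mostly plus and gauge fields are anti-Hermitian. Complex conjugation does not reverse the order of anticommuting factors, and $\{D_A,D_B\}=2\Gamma^M_{AB}\partial_M$. In a constant frame this reads

$$\{Q_{\alpha i},Q_{\beta j}\}=2\epsilon_{ij}\gamma^a_{\alpha\beta}P_a,\quad \{Q_{\alpha i},Q^\beta_{j'}\}=2\delta_\alpha^\beta\sigma^m_{ij'}P_m,\quad \{Q^\alpha_{i'},Q^\beta_{j'}\}=2\epsilon_{i'j'}\gamma^{a\alpha\beta}P_a .\tag{A.1}$$

The $4\times4$ matrices $\gamma^a$ are antisymmetric and obey

$$\gamma^{(a}\gamma^{b)}=\eta^{ab},\qquad \gamma^{a\alpha\beta}=\tfrac12\epsilon^{\alpha\beta\gamma\delta}\gamma^a_{\gamma\delta},\qquad \gamma^a_{\alpha\beta}\gamma_a^{\gamma\delta}=2(\delta_\alpha^\delta\delta_\beta^\gamma-\delta_\alpha^\gamma\delta_\beta^\delta).\tag{A.2}$$

For both kinds of doublets,

$$x^i=\epsilon^{ij}x_j,\qquad x_i=\epsilon_{ij}x^j,\qquad x_iy_j-x_jy_i=\epsilon_{ij}x^ly_l .\tag{A.3}$$

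Normal indices are converted by $V_{ii'}=\sigma^m_{ii'}V_m$, with $\sigma^m_{ii'}\sigma_{mjj'}=2\epsilon_{ij}\epsilon_{i'j'}$. The matrices $(\sigma^{mn})_i{}^j=\sigma^{[m}_{ii'}\sigma^{n]ji'}$ are taken self-dual. Brackets on indices have weight one, and omitted spinor indices are contracted in the order written.

## B Geometry of the world-volume

Let $K_{am}$ be the one-form that mixes tangent and normal directions, so that $K_{abm}=K_{bm}(E_a)$. The frame obeys

$$\nabla P_a=K_a{}^mP_m,\qquad \nabla Q_{\alpha i}=\tfrac12\gamma^a_{\alpha\beta}K_{a,i}{}^{j'}Q^\beta_{j'},\qquad \nabla Q^\alpha_{i'}=\tfrac12\gamma^{a\alpha\beta}K_a{}^j{}_{i'}Q_{\beta j}.\tag{B.1}$$

We compute the brackets of the vectors (2.2) from Eqs. (A.1) and (B.1), and require them to be tangent.

The $P_m$ and primed components of $[E_{\alpha i},E_b]$ give

$$K_{b,k}{}^{k'}(E_{\alpha i})=-4\epsilon_{ik}\Lambda^{k'}_{b\alpha},\qquad \nabla_{\alpha i}\Lambda^{k'}_{b\beta}=\tfrac12\gamma^c_{\alpha\beta}K_{bc,i}{}^{k'} .\tag{B.2}$$

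What remains of this bracket is $-2(\Lambda_{b\beta}\Lambda_{c\alpha})\gamma^{c\beta\gamma}E_{\gamma i}$. Here $(\Lambda_{a\alpha}\Lambda_{b\beta})=\Lambda^{i'}_{a\alpha}\Lambda_{b\beta i'}$ is symmetric in its two factors.

The primed component of $\{E_{\alpha i},E_{\beta j}\}$ gives $\gamma^a_{[\alpha\beta}\Lambda_{|a|\gamma]}=0$, which is the first equation in (2.3). Applying $\nabla_{\alpha i}$ to it gives the second.

The bracket $[E_a,E_b]$ gives the symmetry of $K_{abm}$, the torsions $T$ and $\rho$, and

$$\nabla_a\Lambda_b-\nabla_b\Lambda_a=T_{ab}{}^c\Lambda_c .\tag{B.3}$$

By Eq. (A.2), $(\Lambda_{a\alpha}\Lambda_{b\beta})-(\Lambda_{a\beta}\Lambda_{b\alpha})=\frac14\gamma^c_{\alpha\beta}T_{abc}$. Together with $\gamma^a\Lambda_a=0$, this reduces the remainder of $[E_{\alpha i},E_b]$ to $(t_b)_\alpha{}^\gamma E_{\gamma i}$. It also gives

$$T_{ab}{}^b=0,\qquad (\Lambda_{a\alpha}\Lambda^a_\beta)=\tfrac18\hat T_{\alpha\beta},\qquad \gamma^at_a=-\tfrac12\hat T,\qquad t_a\gamma^a=-\tfrac12\hat T .\tag{B.4}$$

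Write the spinor part of Eq. (B.1) as $\nabla Q=\mathsf KQ$. Flatness of the target space gives $R(X,X')=-[\mathsf K(X),\mathsf K(X')\}$. Inserting Eq. (B.2), we find

$$\begin{aligned}
R_{\alpha i,\beta j}w_k&=\tfrac12\hat T_{\alpha\beta}(\epsilon_{ik}w_j+\epsilon_{jk}w_i),& R_{\alpha i,\beta j}\mu&=\tfrac12\epsilon_{ij}\gamma^c_{\alpha\beta}T_{abc}\gamma^{ab}\mu,\\
R_{\alpha i,b}w_k&=\chi_{b\alpha k}w_i-\epsilon_{ik}\chi^l_{b\alpha}w_l,& R_{\alpha i,b}\mu&=-K_{bc,i}{}^{i'}\Lambda_{a\alpha i'}\gamma^{ac}\mu .
\end{aligned}\tag{B.5}$$

The off-diagonal part of the flatness condition is the Codazzi equation

$$\nabla_{\alpha i}K_{ba}{}^{lk'}=4\delta_i^l\left(\nabla_b\Lambda_a+t_b\Lambda_a\right)^{k'}_\alpha .\tag{B.6}$$

For the D9 gaugino, Eqs. (2.1), (B.1) and (B.2) give

$$\nabla_{\alpha i}W^{\beta j}=\tfrac12(\Gamma^{MN})_{\alpha i}{}^{\beta j}F_{MN}+2\delta_i^jW_\gamma^{j'}\gamma^{c\gamma\beta}\Lambda_{c\alpha j'} .$$

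The last term drops out of the trace over $\alpha,\beta$ because of Eq. (2.3). This proves Eq. (2.8).

Finally, the $SU(2)'$ part of $R_{\alpha i,\beta j}$ equals $2\epsilon_{ij}\gamma^c_{\alpha\beta}b_c$, so the shift (3.9) removes it. The mixed curvature then becomes

$$-2K_{ca,i(i'}\Lambda^a_{j')}+K_{ad,i(i'}\gamma^d\gamma_c\Lambda^a_{j')}=\gamma_cW_{i,i'j'},\qquad W_{i,i'j'}=-K_{ad,i(i'}\gamma^d\Lambda^a_{j')} .$$

The first term comes from $R_{\alpha i,c}$ and the second from $\nabla_{\alpha i}b_c$. One more use of Eq. (B.2) gives the auxiliary field quoted in Sect. 5.

## C Field equations for the strings 59

Contracting Eq. (3.2) with $\frac12\epsilon^{ji}$ gives

$$V_b=\nabla_b\mu+t_b\mu-\tfrac32\chi_b^lw_l+\tfrac12\gamma_bW^lw_l .$$

Apply the first line of Eq. (2.6) to $\mu_\gamma$ and contract with $\frac12\epsilon^{ji}\epsilon^{\delta\alpha\beta\gamma}$. The $\hat T$ term of Eq. (3.1) is symmetric and drops out. The left-hand side gives $-8\gamma^bV_b$, and the right-hand side gives $4\gamma^b\nabla_b\mu+\hat T\mu$. By Eq. (B.4) their difference is $-12\mathcal F$, which proves Eq. (4.3).

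We now compute $\nabla_{\alpha i}\mathcal F^\alpha$, modulo $\mathcal F$. Set

$$h=\tfrac12\hat T^{\alpha\beta}\hat T_{\alpha\beta}=-12\,T_{[abc]}T^{abc}.$$

Eq. (B.2) and the identity $\gamma^{abc}\gamma^d\gamma_c=2\gamma^{abd}-4\gamma^{ab}\gamma^d$ give $\nabla_{\alpha i}\hat T^{\alpha\beta}=8\zeta^\beta_i$. Eq. (B.3) implies $\gamma^b\nabla_b\Lambda_a=\gamma^bT_{ba}{}^c\Lambda_c$. With Eqs. (B.2) and (B.6) this gives

$$\nabla_{\alpha i}\zeta^{\alpha l}=\delta_i^l\left(-2K_{abm}K^{abm}+2T_{abc}T^{bca}+\tfrac12h\right).\tag{C.1}$$

Using Eqs. (2.6), (3.1) and (B.5), the three terms of $\mathcal F$ contribute

$$\begin{aligned}
\nabla_{\alpha i}(\gamma^b\nabla_b\mu)^\alpha&=8\nabla^a\nabla_aw_i+\tfrac12hw_i+(\zeta_i-6W_i)\mu,\\
-\tfrac14\nabla_{\alpha i}(\hat T\mu)^\alpha&=-2\zeta_i\mu-\tfrac14hw_i,\\
\nabla_{\alpha i}\left[(2W^{\alpha l}-\zeta^{\alpha l})w_l\right]&=8Y_i{}^lw_l-(\nabla_{\alpha i}\zeta^{\alpha l})w_l-(2W_i-\zeta_i)\mu .
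\end{aligned}\tag{C.2}$$

The terms $\zeta_i\mu$ cancel, and the sum is $8\mathcal B_i$.

## D Proof of the identity (4.1)

The current in Eq. (4.1) is that of the linear multiplet formed from two hypermultiplets. With gauge indices contracted, define

$$\begin{gathered}
L_{ij}=v_iw_j+w_iv_j,\qquad \phi_i=v_i\mu+w_i\nu,\qquad J_a=v^i\nabla_aw_i+w^i\nabla_av_i-\tfrac12\nu\gamma_a\mu,\\
\Psi_{ab}{}^c=\psi_a^i\gamma^c\psi_{bi},\qquad s_a=\Psi_{ab}{}^b,\qquad G^{cij}=\psi_a^i\gamma^{abc}\psi_b^j ,
\end{gathered}\tag{D.1}$$

$$j^a=J^a+\psi_b^i\gamma^{ba}\phi_i-G^{aij}L_{ij}.\tag{D.2}$$

The bracket of two vectors $E_a+\psi_a^{\alpha i}E_{\alpha i}$ is tangent to the slice. Its even and odd components give, respectively,

$$e^{-1}\partial_r(e\,e_a{}^rj^a)=(D_a+2s_a)j^a,\tag{D.3}$$

$$D_a\psi_b-D_b\psi_a=(T-2\Psi)_{ab}{}^c\psi_c-\rho_{ab}-\psi_at_b+\psi_bt_a .\tag{D.4}$$

From Eqs. (3.1)–(3.5), (A.2) and (A.3) we obtain, without imposing $\mathcal F=0$ or $\mathcal B=0$,

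$$\begin{aligned}
\nabla_{\alpha k}L_{ij}&=\epsilon_{ki}\phi_{\alpha j}+\epsilon_{kj}\phi_{\alpha i},\\
\nabla_{\alpha k}\phi_{\beta i}&=\gamma^a_{\alpha\beta}(\epsilon_{ki}J_a-\nabla_aL_{ik})+\tfrac12\hat T_{\alpha\beta}L_{ik},\\
\nabla_{\alpha k}J_a&=\Big[\gamma^b{}_a\nabla_b\phi_k+\big(t_a+\tfrac14\gamma_a\hat T-\tfrac14\hat T\gamma_a\big)\phi_k+(\gamma_a\zeta^l-2\chi_a^l)L_{kl}\\
&\qquad+\gamma_a\big(v_k\mathcal F[w]+w_k\mathcal F[v]\big)\Big]_\alpha,\\
\nabla^aJ_a&=\tfrac12\zeta^i\phi_i+\Big(v^i\mathcal B_i[w]-\tfrac12\nu\mathcal F[w]+(v\leftrightarrow w)\Big).
\end{aligned}\tag{D.5}$$

The explicit terms in $W$ and $Y$ cancel because $v$ is in the dual representation and $Y_{ij}$ is symmetric. The term in $U$ cancels because $v^iw_i=-w^iv_i$.

We expand the right-hand side of Eq. (D.3) using $D_a=\nabla_a+\psi_a^{\alpha i}\nabla_{\alpha i}$ and Eqs. (D.4) and (D.5). The terms containing $\mathcal F$ or $\mathcal B$ add up to $I[v,w]+I[w,v]$. The terms $\psi\nabla\phi$ cancel directly. The terms $\psi\psi\nabla L$ and $\psi\psi J$ cancel because

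$$\psi_a^i\gamma^{ab}\gamma^c\psi_b^j=G^{cij}-\epsilon^{ji}s^c .$$

Six expressions remain:

$$\begin{aligned}
\text{(a)}\quad&\tfrac12\left(\zeta^i+\rho^i_{ab}\gamma^{ab}\right)\phi_i,\\
\text{(b)}\quad&\psi_a^i\left(\gamma^a\zeta^j-2\chi^{aj}-\gamma^{abc}\rho^j_{bc}\right)L_{ij},\\
\text{(c)}\quad&\psi_a^i\left(t_b\gamma^a\gamma^b+\tfrac14\gamma^a\hat T-\tfrac14\hat T\gamma^a-\tfrac12T_{bc}{}^a\gamma^{bc}\right)\phi_i,\\
\text{(d)}\quad&\psi_a^i\left(\tfrac12\gamma^{ab}\hat T+\gamma^{acd}T_{cd}{}^b-\gamma^{abc}\gamma^{de}T_{cde}\right)\psi_b^jL_{ij},\\
\text{(e)}\quad&\left(3\Psi_{[ab}{}^c\psi^i_{c]}\gamma^{ab}+2G^{cij}\psi_{cj}\right)\phi_i,\\
\text{(f)}\quad&-4\,\Psi_{[cd}{}^d\,\psi^i_a\gamma^{abc}\psi^j_{b]}\,L_{ij}.
\end{aligned}$$

Expressions (a) and (b) vanish because Eqs. (2.3) and (2.5) imply

$$\rho_{ab}\gamma^{ab}=-\zeta,\qquad \gamma^{abc}\rho_{bc}=\gamma^a\zeta-2\chi^a .$$

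By Eq. (B.4), the matrix in (c) equals $2t^a+\frac14\{\gamma^a,\hat T\}-\frac12T_{bc}{}^a\gamma^{bc}$. It vanishes because $\{\gamma^a,\hat T\}=(4T^{abc}+2T^{bca})\gamma_{bc}$.

In (d), the symmetry of $L_{ij}$ keeps only the terms with three $\gamma$-matrices, antisymmetrized in $a,b$. The three contributions are then $\gamma^{acd}$ times, respectively,

$$2T^b{}_{cd}+T_{cd}{}^b,\qquad T_{cd}{}^b,\qquad -2T^b{}_{cd}-2T_{cd}{}^b,$$

and their sum is zero.

In (e) and (f) the vector indices of the $\psi$'s are totally antisymmetrized. It is therefore enough to take $\psi_a^i=\vartheta_au^i$, with $\vartheta_a$ anticommuting and $u^i$ commuting. Let $n^c=u^k\gamma^cu_k$ and $\hat n=n_c\gamma^c$. Eq. (A.2) gives

$$u^i\hat n=0,\qquad \hat n^{\beta\gamma}=-4u^{k\beta}u_k^\gamma .$$

Since $\{\hat n,\gamma^{abc}\}=6n^{[a}\gamma^{bc]}$, we get

$$3n^{[c}u^i\gamma^{ab]}=\tfrac12u^i\gamma^{abc}\hat n=-2(u^i\gamma^{abc}u^j)u_j,$$

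so (e) vanishes. Expression (f) is proportional to $n^{[d}u^i\gamma^{abc]}u^j$, hence to $u^i[\hat n,\gamma^{abcd}]u^j=0$. This completes the proof of Eq. (4.1).

## References

[1] P. Di Vecchia, R. Marotta, I. Pesando and F. Pezzella, *Open strings in the system D5/D9*, arXiv:1101.0120.

[2] D. Cremades, L. E. Ibáñez and F. Marchesano, *Computing Yukawa couplings from magnetized extra dimensions*, hep-th/0404229.

[3] A. Kapustin and S. Sethi, *The Higgs branch of impurity theories*, hep-th/9804027.

[4] N. Arkani-Hamed, T. Gregoire and J. Wacker, *Higher dimensional supersymmetry in 4D superspace*, hep-th/0101233.

[5] H. Abe, T. Horie and K. Sumita, *Superfield description of (4+2n)-dimensional SYM theories and their mixtures on magnetized tori*, arXiv:1507.02425.

[6] M. Van Raamsdonk, *Open dielectric branes*, hep-th/0112081.

[7] I. A. Bandos, *On superembedding approach and its possible application in search for SO(32) heterotic five-brane equations*, arXiv:1107.2767.

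[8] I. A. Bandos, *On superembedding approach to multiple D-brane system. D0 story*, arXiv:0907.4681.

[9] I. A. Bandos, D. Sorokin and D. V. Volkov, *On the generalized action principle for superstrings and supermembranes*, hep-th/9502141.

[10] P. S. Howe and E. Sezgin, *Superbranes*, hep-th/9607227; D. Sorokin, *Superbranes and superembeddings*, hep-th/9906142.

[11] E. Bergshoeff, E. Sezgin and A. Van Proeyen, *Superconformal tensor calculus and matter couplings in six dimensions*, Nucl. Phys. B264 (1986) 653.

[12] E. Bergshoeff, F. Coomans, E. Sezgin and A. Van Proeyen, *Higher derivative extension of 6D chiral gauged supergravity*, arXiv:1203.2975.

[13] E. Witten, Nucl. Phys. B266 (1986) 245; J. Harnad and S. Shnider, Commun. Math. Phys. 106 (1986) 183.

[14] J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. Math. 88 (1968) 62.

[15] S. Katz and E. Sharpe, *D-branes, open string vertex operators, and Ext groups*, hep-th/0208104.
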